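\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\ol}{\overline}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\sa}{\operatorname{sa}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{notation}[teo]{Notation}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Degree bounds for local approximation]{Sharp degree bounds for the local approximation of semianalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
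Ferrarotti, Fortuna and Wilson showed that a closed semianalytic germ of dimension $d<n$ in $\R^n$ can be approximated to any order $s$ by a semialgebraic set, and even by an algebraic set, of the same dimension. We determine how complicated the approximating set has to be. One can take an algebraic set which has equations of degree $O(s)$, has geometric degree $O(s^{\min(d,n-d)})$, and is the closure of a set described by polynomials of degree $O(s^{\min(1,d/(n-d))})$. All three bounds are optimal for all $1\le d<n$. For a generic analytic manifold the exact orders are $s^{d/n}$, $s^{d(n-d)/n}$ and $s^{d/n}$.
\end{abstract}

\maketitle

\section{Introduction}

The notion of $s$-equivalence was introduced by Ferrarotti, Fortuna and Wilson in \cite{FFW1} to measure the contact of two singular sets at a point. It requires that their sections by the sphere of radius $r$ around the point be at Hausdorff distance $o(r^s)$. One then says that each set approximates the other to order $s$.

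The main theorem of \cite{FFW3}, which builds on \cite{FFW1} and \cite{FFW2}, states that a closed semianalytic germ $A\subset\R^n$ can be approximated to any order by a semialgebraic set of the same dimension. In \cite{FFW4} the same authors showed that, in positive codimension, this set can be taken algebraic. More is known when $A$ is analytic. Bilski, Kurdyka, Parusi\'nski and Rond \cite{BKPR} found algebraic approximations with the same embedded topological type, and further refinements are in \cite{AP} and \cite{FFW5}.

These are existence theorems. To our knowledge, the degree needed to reach a given order $s$ has not been determined. Let $A$ have dimension $d\geq1$ and codimension $c=n-d\geq1$. Among the $d$-dimensional sets which approximate $A$ to order $s$, we minimize:

\smallskip
\noindent
- the degree $\alg_A(s)$ of the equations, the set being algebraic,\\
- the degree $\sa_A(s)$ of the polynomials in a semialgebraic description of the set, or of a dense part of it,\\
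- the degree $\deg_A(s)$ of the complex Zariski closure.
\smallskip

In this paper we find the optimal order of growth of these three functions, for every $n$ and $d$:
$$
\begin{array}{l|ccc}
 & \alg_A(s) & \sa_A(s) & \deg_A(s)\\ \hline
\text{upper bound, for every } A & s & s^{\min(1,\,d/c)} & s^{\min(d,\,c)}\\
\text{exact order, for generic } A & s^{d/n} & s^{d/n} & s^{dc/n}
\end{array}
$$
The bounds in the first row are achieved by a single algebraic set (Theorem \ref{main}). None of them can be replaced by a function of smaller order, even for smooth analytic germs and with constants depending on the germ (Theorem \ref{sharp}). Moreover $\alg_A(s)$ has exact order $s$ for every semialgebraic germ which is not algebraic (Theorem \ref{linear}), whereas $\alg_A(s)=o(s)$ if the complexification of $A$ contains no branch of an algebraic curve (Theorem \ref{transc}). The second row is Theorem \ref{generic}.

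Truncation of Taylor series, as in \cite{FFW3} and \cite{BKPR}, suggests a linear bound for $\sa_A(s)$. The table shows that this is not optimal when $d<n/2$. For instance, the curve $y_1=u^{k^2}$, $y_2=0$ of $\R^3$ is $k^2$-equivalent to the closure of
$$\{y_2=u^ky_1,\quad y_2^k=y_1^{k+1},\quad y_1\neq0\},$$
which is described in degree $k+1$.

We eliminate inequalities by repeated squaring, an idea taken from \cite{FFW1} and \cite{FFW4}. Here it is carried out only once, with an auxiliary small parameter and along the fibers of a finite projection, so that no \L ojasiewicz exponent depends on $s$. To reach the exponent $d/c$ we move the approximating set off all hypersurfaces of low degree and apply the converse of B\'ezout's inequality due to Chardin--Philippon \cite{CP} and Walsh \cite{W}. The extremal examples are lacunary series in the manner of Liouville.

Two finer questions are not settled here. When $2\le d<n/2$ our description in degree $O(s^{d/c})$ gives only a dense part of the approximating set, and we do not know whether a closed one can be described in that degree. We also do not know whether, for each fixed $A$, the functions $\sa_A$ and $\deg_A$ are little-$o$ of the bounds in the first row. By Theorem \ref{sharp} such a gain could have no uniform rate.

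\section{Basic notions and preliminary results}

All germs are taken at the origin. We write $V(f)$ for the real zero set of $f$, and $\m$ for the maximal ideal of the ring $\R\{x\}$ of convergent series. The symbols $\lesssim$, $\gtrsim$, $\asymp$ involve positive constants which may depend on the germ $A$, but not on the order of approximation. In estimates for $x\to0$, the constants in $O(\cdot)$ and the neighborhoods may also depend on that order.

\begin{defi}
Let $A,B$ be closed subanalytic sets containing $0$, let $s\geq1$, and let $S_r$ be the sphere of radius $r$. We write $A\le_sB$ if $0$ is isolated in $A$, or if it is isolated in neither set and
$$\sup_{x\in A\cap S_r}\dist(x,B\cap S_r)=o(r^s).$$
The sets are \emph{$s$-equivalent}, $A\sim_sB$, if $A\le_sB$ and $B\le_sA$.
\end{defi}

We will use this notion through the following criterion.

\begin{prop}[\cite{FFW2}, {\cite[Proposition 2.5]{FFW3}}]\label{horn}
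One has $A\le_sB$ if and only if there is $\sigma>s$ such that $\dist(x,B)=O(\|x\|^\sigma)$ on $A$.
\end{prop}

Thus $\le_s$ is transitive, compatible with finite unions, and invariant under analytic diffeomorphisms fixing $0$. If $A\le_sB$, an analytic function vanishing on $B$ is $O(\|x\|^s)$ on $A$.

A semialgebraic set $S\subset\R^n$ is \emph{described in degree $D$} if it is a finite Boolean combination of sets $\{P\geq0\}$ with $\deg P\le D$. By the \emph{components} of $S$ we mean the irreducible components of its Zariski closure in $\C^n$. Each component $Z$ is defined over $\R$, and $S\cap Z$ is Zariski dense in $Z$. The sum of the degrees of the components is denoted by $\deg S$.

\begin{defi}
Let $A\subset\R^n$ be a closed semianalytic germ of dimension $d$, with $1\le d<n$. For $s\geq1$ we denote by
\begin{enumerate}
\item $\alg_A(s)$ the least $D$ such that $A\sim_sY$ for a $d$-dimensional real algebraic set $Y$ with equations of degree $\le D$;
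\item $\sa_A(s)$ the least $D$ such that $A\sim_s\ol S$ for a $d$-dimensional set $S$ described in degree $D$;
\item $\deg_A(s)$ the least value of $\deg S$, where $S$ is a $d$-dimensional semialgebraic set with $A\sim_s\ol S$.
\end{enumerate}
\end{defi}

Here $\ol S$ is the Euclidean closure. Clearly $1\le\sa_A(s)\le\alg_A(s)$.

For an irreducible variety $Z\subseteq\C^n$ of dimension $e$, let $H_Z(k)$ be the dimension of the space of restrictions to $Z$ of polynomials of degree $\le k$. It is asymptotic to $\deg Z\cdot k^e/e!$, and
\begin{equation}\label{hilb}
\binom{k+e}{e}\le H_Z(k)\le\deg Z\,\binom{k+e}{e},
\end{equation}
the upper bound being due to Chardin \cite{Ch}. For B\'ezout's inequality, with multiplicities and in its bihomogeneous form, we refer to \cite[\S\S 8.4, 12.2, 12.3]{F}. We also need its converse.

\begin{teo}[{\cite[Theorem 1.3]{W}}, refining \cite{CP}]\label{walsh}
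There is a constant $C_n$ such that every irreducible variety $Z\subset\C^n$ of codimension $c$ is an irreducible component of the zero set of $c$ polynomials, the product of whose degrees is at most $C_n\deg Z$.
\end{teo}

The next two lemmas compare the degree of a variety with the degree of a description. The first uses the critical point method of algorithmic real geometry (see \cite{BPR}).

\begin{lem}\label{comp}
If $S$ is described in degree $D$ and $Z$ is a component of $S$ of codimension $k\geq1$, then $\deg Z\le(2D+1)^k$.
\end{lem}

\begin{proof}
Take generic real linear coordinates $(u,y)\in\R^{n-k}\times\R^k$. Then $(u,y_1)$ maps $Z$ birationally onto a hypersurface whose irreducible equation has degree $\deg Z$ in $y_1$. Let $Q$ be the sum of the squares of those polynomials of the description which vanish on $Z$. Choose a smooth point $p$ of $Z$ lying in $S$ and on no other component, at which $u|_Z$ is a local isomorphism and the remaining polynomials do not vanish. Near $p$ we have
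$$Z\cap\R^n\subseteq V(Q)\subseteq S\subseteq Z,$$
so there $V(Q)$ is a graph $y=\eta(u)$.

Put $Q_\epsilon=Q+\epsilon\sum_j y_j^{2D+2}$. The equations $\partial Q_\epsilon/\partial y_j=0$ express each $y_j^{2D+1}$ through monomials of lower degree in $y$, with coefficients in $\R[u,1/\epsilon]$. The algebra they define is thus generated by $(2D+1)^k$ elements as a module over this ring. By Cayley--Hamilton, $y_1$ satisfies in it a monic equation of degree $(2D+1)^k$. Multiplying by the least power of $\epsilon$ which clears denominators, we get a polynomial $\chi(u,y_1,\epsilon)$ with $\chi(u,y_1,0)\not\equiv0$.

For fixed $u$, the function $Q_\epsilon(u,\cdot)$ has local minima tending to $\eta(u)$ as $\epsilon\to0^+$. Hence $\chi(u,y_1,0)$ vanishes on the graph, and so on $Z$. Its degree in $y_1$ is therefore at least $\deg Z$.
\end{proof}

The second lemma combines Theorem \ref{walsh} with two classical devices, the deflation of a multiple zero by Jacobian minors and the B\'ezoutian.

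\begin{lem}\label{descr}
Let $Z\subset\C^n$ be irreducible of codimension $c\geq1$. Assume that no nonzero polynomial of degree $<\delta$ vanishes on $Z$ and that $\deg Z\le K\delta^c$. Then there are complex polynomials $Q_1,\dots,Q_c,h$ of degree at most $C(n,K)\delta$ such that $h|_Z\not\equiv0$ and
$$\{Q_1=\dots=Q_c=0,\ h\neq0\}=Z\setminus\{h=0\}.$$
\end{lem}

\begin{proof}
Let $(\mathcal O,\mathfrak n)$ be the local ring of $\C^n$ along $Z$. Let $\mathfrak a_k\subseteq\mathfrak n$ be generated by the polynomials of degree $\le k$ vanishing on $Z$. The polynomials given by Theorem \ref{walsh} have degree $\geq\delta$, hence degree $\le k_0=C_nK\delta$. By B\'ezout's inequality with multiplicities, $\mathcal O/\mathfrak a_{k_0}$ has length at most $C_n$.

We claim that $\mathfrak a_{ck}\ne\mathfrak a_k$ whenever $k\geq k_0$ and $\mathfrak a_k\neq\mathfrak n$. Among the generators of $\mathfrak a_k$ choose $R_1,\dots,R_j$ giving a basis of its image in $\mathfrak n/\mathfrak n^2$. By Nakayama's lemma $j<c$. Near a general point of $Z$ these polynomials define a manifold $M\supset Z$ of larger dimension. Let $\nu$ be the least order of vanishing along $Z$ of the restriction to $M$ of a generator, and let $R$ be a generator attaining it. Then $2\le\nu<\infty$. The maximal Jacobian minors of $(R_1,\dots,R_j,R)$ are the derivatives of $R$ along vector fields which are tangent to $M$ and span its tangent spaces. One of them therefore has order $\nu-1$ along $Z$ on $M$. It vanishes on $Z$, has degree $\le ck$, and is not in $\mathfrak a_k$. This proves the claim.

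It follows that $\mathfrak a_k=\mathfrak n$ for some $k\le c^{C_n}k_0$. So there is a map $Q=(Q_1,\dots,Q_c)$ of degree $\le k$ which vanishes on $Z$ and has rank $c$ at a general point of $Z$.

Take generic linear coordinates $(u,y)\in\C^{n-c}\times\C^c$, so that $u|_Z$ is finite and $\|y\|/(1+\|u\|)$ is bounded on $Z$. Write
$$Q(u,y)-Q(u,y')=B(u,y,y')\,(y-y'),$$
where $B$ is a $c\times c$ matrix of polynomials of degree $<k$ with $B(u,y,y)=\partial Q/\partial y$. Set
$$h(u,y)=\sum_{y':\,(u,y')\in Z}\det B(u,y,y'),$$
the points of the fiber being counted with multiplicity. As a trace under a finite map, $h$ is a polynomial, and its growth shows that $\deg h\le ck$. If $Q(u,y)=0$, every term with $y'\neq y$ vanishes, because $y-y'$ lies in the kernel of $B$. Thus $h=0$ on $\{Q=0\}\setminus Z$, while $h=\det\partial Q/\partial y\neq0$ at a general point of $Z$.
\end{proof}

Our last tool is interpolation. For an $\m$-primary ideal $\q\subset\R\{x\}$, let $\rho(\q)$ be the least $k$ such that the polynomials of degree $<k$ span $\R\{x\}/\q$. The following facts are well known.

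\begin{lem}\label{powers}
The ideal $\q\cap\R[x]$ is generated in degree $\le\rho(\q)$, and $\rho(\q^K)\le K\rho(\q)$ for every integer $K\geq1$.
\end{lem}

\begin{proof}
Let $k=\rho(\q)$ and let $\q'\subset\R[x]$ be generated by the polynomials in $\q$ of degree $\le k$. Modulo $\q'$ every monomial of degree $k$, and hence every polynomial, is congruent to a polynomial of degree $<k$. So $\q'=\q\cap\R[x]$, and this ideal generates $\q$. Consequently $\q^j/\q^{j+1}$ is spanned by polynomials of degree $<(j+1)k$.
\end{proof}

If $\gamma$ is a branch at $0$ of a complex curve, $\ord_\gamma\q$ denotes the least order of an element of $\q$ on the normalization of $\gamma$.

\begin{teo}[\cite{CEL}; see {\cite[Theorem 5.4.22]{La}}]\label{cel}
Suppose that $\sum_\gamma\ord_\gamma\q\le\lambda\deg\Gamma$ for every irreducible algebraic curve $\Gamma\subset\C^n$, the sum being over the branches of $\Gamma$ at $0$. Then $\limsup_{k\to\infty}\rho(\q^k)/k\le\lambda$.
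\end{teo}

Indeed, let $\mathcal J$ be the ideal sheaf on $\mathbb P^n_\C$ of the finite scheme defined by $\q$. The hypothesis says that $\lambda H-E$ is nef on the blow-up of $\mathcal J$, where $H$ is the hyperplane class and $E$ the exceptional divisor. The cited theorem identifies the least such $\lambda$ with $\lim\operatorname{reg}(\mathcal J^k)/k$, and $\rho(\q^k)$ is at most the Castelnuovo--Mumford regularity $\operatorname{reg}(\mathcal J^k)$.

\section{Main theorems}

We prove first the upper bounds, then their optimality, and finally the results on transcendental germs. Unless otherwise stated, $A\subset\R^n$ is a closed semianalytic germ of dimension $d$, with $1\le d<n$, and
$$c=n-d,\qquad\mu=\min(d,c).$$
We begin by fixing a presentation of $A$. For the standard facts on semianalytic germs used in it, see \cite{ABR} and \cite{BM}.

\begin{notation}\label{pres}
Let $I\subset\R\{x\}$ be the ideal of the germs vanishing on $A$. The ring $\R\{x\}/I$ has dimension $d$. By Noether normalization there are linear coordinates $x=(u,y)\in\R^d\times\R^c$ such that $I$ contains Weierstrass polynomials $W_j(u,y_j)$ of degrees $e_j\geq1$, for $j=1,\dots,c$. Modulo the $W_j$, every germ is congruent to an element of $\R\{u\}[y]$ of degree $<e_1$ in $y_1$. Complete the $W_j$ to a system of generators of $I$ by elements of this form, and let $\phi$ be the sum of the squares of all these generators. Then $\phi\in\R\{u\}[y]$ is monic in $y_1$.

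Since $A$ is closed, we can write
$$A=A_1\cup\dots\cup A_p,\qquad A_\nu=\{\phi=0,\ g_{\nu1}\geq0,\dots,g_{\nu l}\geq0\}\ni0,$$
where $g_{\nu i}\in\R\{u\}[y]$ has degree $<e_1$ in $y_1$ and $|g_{\nu i}|\le1/2$ near $0$. The function $\phi+\|u\|^2$ vanishes only at $0$. By \L ojasiewicz' inequality there is an integer $L\geq2$ such that, for all $\nu$,
\begin{equation}\label{loj}
\dist(x,A_\nu)^L=O\Big(\phi+\sum_i\max(0,-g_{\nu i})\Big),\qquad\|x\|^L=O(\phi+\|u\|^2).
\end{equation}
\end{notation}

The next lemma gives one system of equations which serves for all orders of approximation.

\begin{lem}\label{model}
There exist $F=(F_1,\dots,F_c)\in\R\{u\}[y,t]^c$ and an integer $b\geq1$ with the following properties.
\begin{enumerate}
\item Each $F_j$ has positive degree and constant leading coefficient in $y_j$. For $j\geq2$ it does not involve the other $y_i$. The only real solution of $F(0,y,0)=0$ is $y=0$.
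\item Let $s\geq1$, let $m\geq Ls$ be an integer and put $t(x)=\|u\|^{2m}$. If $P$ is an analytic map germ such that
$$P(x)=F(x,t(x))+O\big((\phi(x)+t(x))^b\big),$$
then $V(P)\sim_sA$.
\end{enumerate}
\end{lem}

\begin{proof}
By Chebyshev's inequality, a monic real polynomial of degree $k$ has modulus at least $(\ell/4)^k$ somewhere on any closed interval of length $\ell$. We use this in the following form, for $0<t\le1/4$:
\begin{equation}\label{cheb}
\text{on an interval of length $t^j$ its modulus reaches $t^{(j+1)k}$.}
\end{equation}

Put $a_i=3^{i+1}e_1$ and define
$$G_{\nu,0}=W_1,\qquad G_{\nu,i}=G_{\nu,i-1}^2-t^{a_i}(g_{\nu i}+t),\qquad G=\prod_{\nu=1}^pG_{\nu,l}.$$
These are monic in $y_1$. The degree of $G_{\nu,i}$ is $2^ie_1$, and that of $G$ is $E=2^lpe_1$. We claim that for $x=(u,y)$ near $0$ and small $t>0$:
\begin{enumerate}
\item[(a)] if $|G(x,t)|\le t^{p(a_l+1)}$, there is $\nu$ such that $g_{\nu i}(x)\geq-2t$ for all $i$;
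\item[(b)] if $x\in A$, then $G(u,\cdot,y_2,\dots,y_c,t)$ has a root in $[y_1,y_1+lt^2]$.
\end{enumerate}

For (a), choose $\nu$ with $|G_{\nu,l}|\le t^{a_l+1}$. If $|G_{\nu,i}|\le t^{a_i+1}$, then
$$0\le G_{\nu,i-1}^2\le t^{a_i}(g_{\nu i}+2t)\le t^{a_i}.$$
Hence $g_{\nu i}\geq-2t$ and $|G_{\nu,i-1}|\le t^{a_i/2}\le t^{a_{i-1}+1}$. Descending induction gives (a).

For (b), let $x\in A_\nu$ and freeze all variables except $y_1$. Then $z_0=y_1$ is a root of $G_{\nu,0}$. Suppose that $z_{i-1}\in[y_1,y_1+(i-1)t^2]$ is a root of $G_{\nu,i-1}$. Since $g_{\nu i}$ is Lipschitz and $g_{\nu i}(x)\geq0$, at $z_{i-1}$ we have $g_{\nu i}+t>0$, so $G_{\nu,i}<0$. By \eqref{cheb}, at some point of $[z_{i-1},z_{i-1}+t^2]$ we have $G_{\nu,i-1}^2\geq t^{3\cdot2^ie_1}\geq t^{a_i}$, so $G_{\nu,i}>0$. Thus $G_{\nu,i}$ has a root $z_i$ in this interval, and (b) follows.

Now choose integers $q>\max\{2p(a_l+1),6E\}$ and $q'>2(q+1)\max_je_j$. Put $b=q'+1$ and
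$$F_1=G^2+\phi^q-t^q,\qquad F_j=W_j^2-t^{q'}\quad(j\geq2).$$
Property (1) holds because $G$ and $\phi$ are monic in $y_1$, $G(0,y,0)=y_1^E$ and $W_j(0,y_j)=y_j^{e_j}$. Let $P$ be as in (2), and write $t=t(x)$. Note that $P(0)=0$.

\smallskip
\emph{Proof that $V(P)\le_sA$.} Let $x\neq0$ be a zero of $P$ near $0$. Since $b>q$,
$$G^2+\phi^q=t^q+o(\phi^q+t^q),$$
whence $G^2+\phi^q\le3t^q$. So $\phi\le3t$, which forces $t>0$, and $|G|\le t^{p(a_l+1)}$. By (a) and \eqref{loj} we get $\dist(x,A)^L=O(t)$. Therefore $\dist(x,A)=O(\|x\|^{2s})$, and Proposition \ref{horn} applies.

\smallskip
\emph{Proof that $A\le_sV(P)$.} Let $x=(u,y)\in A\setminus\{0\}$ be near $0$. Then $u\neq0$, and $t$ is a positive constant on the fiber $\{u\}\times\R^c$. Let $z$ be the root given by (b). By \eqref{cheb} there are $z'\in(z,z+t^2]$ and $y_j'\in(y_j,y_j+t^q]$, for $j\geq2$, such that
$$|G(u,z',y_2,\dots,y_c,t)|\geq t^{3E},\qquad|W_j(u,y_j')|\geq t^{(q+1)e_j}.$$
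Consider the box $[z,z']\times\prod_{j\geq2}[y_j,y_j']$ in this fiber. It lies within $O(t^2)$ of $x$, so on it $\phi=O(t^2)$ and $P=F+O(t^b)$. Moving the last $c-1$ coordinates inside the box changes $G$ by $O(t^q)$.

On the face through $z$ we thus have $P_1=-t^q+o(t^q)<0$. On the opposite face $G^2\geq t^{6E}/2$, so $P_1>0$. For $j\geq2$, on the face through $y_j$ we have $W_j=0$ and $P_j=-t^{q'}+O(t^{q'+1})<0$. On the opposite face $W_j^2\geq t^{2(q+1)e_j}$, so $P_j>0$. By the Poincar\'e--Miranda theorem $P$ has a zero in the box. Hence $\dist(x,V(P))=O(t^2)=O(\|x\|^{4m})$.
\end{proof}

The following lemma provides the perturbation used when $d<c$.

\begin{lem}\label{pert}
Let $d<c$. There is $\varepsilon=\varepsilon(n)>0$ such that for every integer $N\geq1$ there are monomials $g_1,\dots,g_c$ in $u$, of degrees in $(N,2dN]$, with the following property. Put $\Theta_\lambda(u,y)=(u,y+\lambda g(u))$. If $Z\subset\C^n$ is an irreducible variety projecting onto $\C^d$, then for all but finitely many $\lambda$ no nonzero polynomial of degree $\le\varepsilon N^{d/c}$ vanishes on $\Theta_\lambda(Z)$.
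\end{lem}

\begin{proof}
Let $D=\lfloor\varepsilon N^{d/c}\rfloor$. Choose $v_1,\dots,v_c$ independently and uniformly in $\{N+1,\dots,2N\}^d$. Let $\beta\in\Z^c$ with $|\beta|_\infty=k\in[1,D]$. Conditioning on all the $v_j$ except one with $|\beta_j|=k$, we see that $|\sum\beta_jv_j|_\infty\le D$ has probability at most $(3D/(kN))^d$. The probability that this occurs for some such $\beta$ is at most
$$\sum_{k=1}^D2c(3k)^{c-1}\Big(\frac{3D}{kN}\Big)^d\le2c\,3^{n-1}\frac{D^c}{N^d},$$
since $c-1-d\geq0$. For small $\varepsilon$ this is less than $1$. Fix $v_1,\dots,v_c$ for which it does not occur, and put $g_j=u^{v_j}$. Then the monomials $u^\alpha g^\beta$ with $|\alpha|+|\beta|\le D$ are distinct.

Consider on $Z$ the functions $u^\alpha(g(u)+\kappa y)^\beta$ with $|\alpha|+|\beta|\le D$. They depend polynomially on $\kappa$ and are linearly independent for $\kappa=0$. So they are independent for all but finitely many $\kappa$. For $\kappa=1/\lambda$ they are nonzero multiples of the functions $(u^\alpha y^\beta)\circ\Theta_\lambda$.
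\end{proof}

\begin{teo}\label{main}
Let $A\subset\R^n$ be a closed semianalytic germ of dimension $d$, with $1\le d<n$. There is a constant $C$ with the following property. For every $s\geq1$ there is a polynomial map $P\colon\R^n\to\R^{n-d}$ such that $Y=V(P)$ is $s$-equivalent to $A$, the map $P$ is a submersion along $Y\setminus\{0\}$ (so that $\dim Y=\dim_0Y=d$), and
\begin{enumerate}
\item $\deg P\le Cs$;
\item $\deg Y\le Cs^{\min(d,\,n-d)}$;
\item $Y$ is the closure of a semialgebraic set described by at most $C$ polynomials of degree at most $Cs^{\min(1,\,d/(n-d))}$.
\end{enumerate}
In particular $\alg_A(s)\lesssim s$, $\deg_A(s)\lesssim s^\mu$ and $\sa_A(s)\lesssim s^{\mu/c}$.
\end{teo}

\begin{proof}
Let $N=\lceil s\rceil$ and $m=LN$. In $F(u,y,\|u\|^{2m})\in\R\{u\}[y]^c$ replace every coefficient by its Taylor polynomial of order $2mb$, and call the result $\widetilde F$. By Sard's theorem the map $\widetilde F/\|u\|^{2mb}$, defined for $u\neq0$, has a regular value $w\in\R^c$. Put
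$$P^0=\widetilde F-\|u\|^{2mb}\,w.$$
Then $P^0=F(x,t(x))+O(t(x)^b)$, so $V(P^0)\sim_sA$ by Lemma \ref{model}. The only real zero of $P^0$ with $u=0$ is the origin, and $P^0$ is a submersion at all the others. The degree of $P^0$ in $u$ is at most $2mb$, and its degree in $y$ is bounded by a number $B$ independent of $s$.

Let $X\subset\C^n$ be the complex zero set of $P^0$. The triangular form in Lemma \ref{model}(1) is inherited by $P^0$. Hence $X\to\C^d$ is finite, with fibers of at most $B^c$ points. Every irreducible component of $X$ therefore has dimension $d$ and projects onto $\C^d$, and there are at most $B^c$ components.

If $d\geq c$, let $\Theta$ be the identity. If $d<c$, let $\Theta=\Theta_\lambda$ be as in Lemma \ref{pert}, with a real $\lambda$ suitable for all components of $X$. Put $P=P^0\circ\Theta^{-1}$. Since $\Theta(x)-x=O(\|x\|^{N+1})$, we have $Y=\Theta(V(P^0))\sim_sA$. The map $P$ is a submersion along $Y\setminus\{0\}$. It has degree $\le B$ in $y$ and degree $\le k$ in $u$, where $k=2mb+2dNB\lesssim s$. This proves (1).

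The components of $Y$ have dimension $d$, so they are components of $\Theta(X)$. Cut $\Theta(X)$ by $d$ generic affine hyperplanes. By the bihomogeneous B\'ezout inequality, the number of points obtained is at most the coefficient of $\xi^d\eta^c$ in $(k\xi+B\eta)^c(\xi+\eta)^d$. Thus
$$\deg Y\le\deg\Theta(X)\le\sum_{i=0}^{\mu}\binom ci\binom di k^iB^{c-i}\lesssim s^\mu,$$
which is (2).

If $d\geq c$, (3) follows from (1). Let $d<c$ and $\delta=\varepsilon N^{d/c}$. Each component $Z$ of $\Theta(X)$ lies on no hypersurface of degree $<\delta$, and $\deg Z\lesssim s^d\lesssim\delta^c$. Lemma \ref{descr} gives polynomials $Q_{Z,j}$, $h_Z$ of degree $\lesssim s^{d/c}$. The set
$$S=\bigcup_Z\Big\{x\in\R^n\ \Big|\ \sum_j|Q_{Z,j}(x)|^2=0,\ |h_Z(x)|^2>0\Big\}$$
is contained in $Y$, and $\dim(Y\setminus S)<d$. As $Y$ is the closure of a $d$-dimensional manifold, $\ol S=Y$.
\end{proof}

If $d\geq c$, the set described in (3) is $Y$ itself. If $d=1$, it differs from $Y$ by finitely many points, so $Y$ is again described in the same degree.

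We now show that the three bounds are optimal.

\begin{teo}\label{sharp}
Let $1\le d<n$ and let $\omega(s)$ be any positive function tending to $0$ as $s\to\infty$. There is a germ $A\subset\R^n$ of a $d$-dimensional analytic manifold such that, for infinitely many integers $s$,
$$\alg_A(s)\geq\omega(s)\,s,\qquad\deg_A(s)\geq\omega(s)\,s^\mu,\qquad\sa_A(s)\geq\omega(s)\,s^{\mu/c}.$$
\end{teo}

\begin{proof}
Choose integers $2\le n_1<n_2<\cdots$ with $\omega(n_{i+1})\le1/(3n_i^d)$. Put $\psi(v)=\sum_iv^{n_i}$ and
$$A=\{y_j=\psi(u_j)\text{ for }j\le\mu,\quad y_j=0\text{ for }j>\mu\}.$$
Fix $i$ and let $e=n_i$, $s=n_{i+1}$. Let $\Theta$ be the polynomial automorphism which subtracts from $y_j$, for $j\le\mu$, the terms of $\psi(u_j)$ of degree $\le e$. Both $\Theta$ and $\Theta^{-1}$ have degree $e$, and
$$\Theta(A)\sim_sM=\{y_j=u_j^s\text{ for }j\le\mu,\quad y_j=0\text{ for }j>\mu\}.$$
The Zariski closure $M_\C$ of $M$ is irreducible of degree $s^\mu$.

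Suppose that $Y\sim_sA$ has equations of degree $<s/e$. Then $\Theta(Y)$ has equations of degree $<s$. Such an equation $P$ is $O(\|x\|^s)$ on $M$, so $P(u,0)=O(\|u\|^s)$, and therefore $P(u,0)\equiv0$. Hence $\R^d\times\{0\}\subseteq\Theta(Y)\le_sM$. This is false, since the distance from $(r,0,\dots,0)$ to $M$ is asymptotic to $r^s$. So $\alg_A(s)\geq s/e$.

Next let $S$ be semialgebraic, with $\dim S\le d$ and $A\le_s\ol S$. Give weight $1$ to the $u_j$ and weight $s$ to the $y_j$, and let $\ini(P)$ be the part of lowest weight of a polynomial $P$. If $(\xi,\eta)\in M$, the point $(r\xi,r^s\eta)$ lies in $M$, hence within $o(r^s)$ of $\Theta(S)$. So $\Theta(S)$ contains points $(r\xi_r,r^s\eta_r)$ with $(\xi_r,\eta_r)\to(\xi,\eta)$ as $r\to0$. It follows that, if $P$ vanishes on $\Theta(S)$, then $\ini(P)$ vanishes on $M_\C$.

There is a component $Z$ of $S$ such that the same conclusion holds for all $P$ vanishing on $\Theta(Z)$. Otherwise we could multiply one counterexample for each component and contradict the irreducibility of $M_\C$. Taking initial parts does not raise degrees, and the initial parts of the elements of a finite-dimensional space span a space of the same dimension. Hence
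$$H_{M_\C}(k)\le H_{\Theta(Z)}(k)\le H_Z(ek)\qquad\text{for all }k.$$
So $\dim Z=d$ and $\deg Z\geq s^\mu/e^d$. This gives $\deg_A(s)\geq s^\mu/e^d$. By Lemma \ref{comp} it also gives $3\sa_A(s)\geq(s^\mu/e^d)^{1/c}$. The three inequalities now follow from $\omega(s)\le1/(3e^d)$.
\end{proof}

\begin{rem}
The theorem of \cite{FFW3} also covers $d=n$. In that case the optimal bound for a semialgebraic description is $O(s)$, if $n\geq2$. Write $A=\bigcup_\nu\bigcap_i\{g_{\nu i}\geq0\}$ and replace each $g_{\nu i}$ by its Taylor polynomial of order $2m$ plus $\|x\|^{2m}$. The resulting closed set contains $A$ near $0$, and by \L ojasiewicz' inequality it is $s$-equivalent to $A$ for some $m\lesssim s$. Conversely, if $\ol S\sim_s\{y\geq\psi(u_1)\}\subset\R^{n-1}\times\R$, then $\{y=\psi(u_1)\}\le_s\partial S$. The last part of the preceding proof then applies to the union of the zero sets of the nonzero polynomials describing $S$.
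\end{rem}

For algebraic approximation the linear rate is often attained at every order.

\begin{teo}\label{linear}
Let $B\subseteq A$ be a closed semialgebraic germ, and let $B'$ be the smallest real algebraic set containing it. If the germ of $B'$ is not contained in $A$, then $\alg_A(s)\asymp s$. In particular this holds whenever $A$ is semialgebraic but is not the germ of an algebraic set.
\end{teo}

\begin{proof}
Partition a representative of $B$ into finitely many connected Nash manifolds. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, in a punctured ball each of them is the disjoint union of a semialgebraic family of arcs $\gamma\colon(0,r_0]\to B$ with $\|\gamma(r)\|=r$. These arcs are described in a bounded degree. By Lemma \ref{comp} their components have degree at most some constant $e$.

By curve selection and \L ojasiewicz' inequality, $B'\le_sA$ fails for all large $s$. For such an $s$, let $Y\sim_sA$ have equations of degree $\le D$. Then $B'\not\subseteq Y$, so one of these equations, say $P$, does not vanish on the germ $B$. If $P\circ\gamma$ vanished near $r=0$ for all our arcs, $P$ would vanish on a subset of full dimension of each stratum accumulating at $0$, hence on the germ $B$. So the germ of some $\gamma$ lies on a branch of an irreducible curve of degree $\le e$ on which $P\not\equiv0$. Since $P=O(\|x\|^s)$ on $B$, the order of $P$ on that branch is at least $s$. B\'ezout's inequality gives $s\le eD$. The upper bound is Theorem \ref{main}.
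\end{proof}

Transcendental germs admit approximations of lower degree. To see this we replace truncation by interpolation. With $I$ as in Notation \ref{pres}, put
$$\q_N=I+\m^N,\qquad\rho_A(N)=\rho(\q_N)\le N.$$

\begin{prop}\label{interp}
With $N=\lceil s\rceil$, we have $\alg_A(s)\lesssim\rho_A(N)$ and $\deg_A(s)\lesssim\rho_A(N)^c$.
\end{prop}

\begin{proof}
Let $m=LN$, $t=\|u\|^{2m}$ and $K=L^2b$. By \eqref{loj}, $\|x\|^{L^2N}=O(\phi+t)$, and the elements of $I$ are $O(\phi^{1/2})$. So every element of $\q_N^K$ is $O((\phi+t)^b)$.

By Lemma \ref{powers} there is a polynomial map $\widetilde F$ of degree $<K\rho_A(N)$ congruent to $F(x,t(x))$ modulo $\q_N^K$. Let $Q$ be the sum of the squares of generators of $\q_N\cap\R[x]$ of degree $\le\rho_A(N)$. Then $V(Q)=\{0\}$. Let $w$ be a regular value of $\widetilde F/Q^K$ on $\R^n\setminus\{0\}$, and put $P=\widetilde F-Q^Kw$. By Lemma \ref{model}, $V(P)\sim_sA$. The map $P$ has degree $\le2K\rho_A(N)$ and is a submersion along $V(P)\setminus\{0\}$. Thus the components of $V(P)$ are $d$-dimensional components of the complex zero set of $P$, and B\'ezout's inequality bounds $\deg V(P)$.
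\end{proof}

\begin{teo}\label{transc}
Suppose that the complex analytic germ $X$ defined by $I$ contains no branch at $0$ of an algebraic curve. Then $\alg_A(s)=o(s)$.
\end{teo}

\begin{proof}
Fix $\varepsilon>0$. We claim that for each irreducible variety $Z\subseteq\C^n$ there is $N_Z$ such that
\begin{equation}\label{nef}
\frac1N\sum_\gamma\ord_\gamma\q_N\le\varepsilon\deg\Gamma
\end{equation}
for all $N\geq N_Z$ and all irreducible curves $\Gamma\subseteq Z$, the sum being over the branches at $0$. Note that the left side is nonincreasing in $N$.

We argue by induction on $e=\dim Z$, and may assume that $e\geq1$ and $0\in Z$. We have $\dim_0(Z\cap X)<e$. Otherwise $X$ would contain a local irreducible component of $Z$, and cutting with $e-1$ generic hyperplanes through $0$ would give a branch of an algebraic curve in $X$. Hence $\C\{x\}/(I(Z)+\q_N\C\{x\})$ has dimension $O(N^{e-1})$ as $N\to\infty$. By \eqref{hilb}, for some $N$ there is a polynomial $P\in I(Z)+\q_N\C\{x\}$ of degree $\le\varepsilon N$ which does not vanish on $Z$. For the curves $\Gamma\subseteq Z$ on which $P\not\equiv0$, B\'ezout's inequality gives \eqref{nef} for this $N$, and so for all larger $N$. The other curves lie in the finitely many components of $Z\cap\{P=0\}$, where the inductive hypothesis applies. The claim follows.

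Take $Z=\C^n$ and fix $N=N_Z$. Since $\q_N^k\subseteq\q_{kN}$, Theorem \ref{cel} gives $\limsup_k\rho_A(kN)/(kN)\le\varepsilon$. As $\rho_A$ is nondecreasing and $\varepsilon$ is arbitrary, $\rho_A(N)=o(N)$. Proposition \ref{interp} concludes the proof.
\end{proof}

For curves, Theorems \ref{linear} and \ref{transc} give a complete alternative. Let $B$ be the union of $\{0\}$ and the semialgebraic half-branches of $A$. If $B$ is an algebraic germ, then $\alg_A(s)=o(s)$, by Theorem \ref{transc} applied to the remaining half-branches. Otherwise $\alg_A(s)\asymp s$.

Finally we compute the three functions in the generic case.

\begin{teo}\label{generic}
Let $f\colon(\R^d,0)\to(\R^c,0)$ be an analytic germ whose Taylor coefficients of positive order are algebraically independent over $\mathbb Q$. Let $A$ be the graph of $f$, or any closed semianalytic germ of dimension $d$ contained in it. Then
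$$\alg_A(s)\asymp\sa_A(s)\asymp s^{d/n},\qquad\deg_A(s)\asymp s^{dc/n}.$$
\end{teo}

\begin{proof}
Here $I$ is the ideal of the graph. By Proposition \ref{interp}, the upper bounds follow from
\begin{equation}\label{rho}
\rho_A(N)\lesssim N^{d/n}.
\end{equation}
The inequality $\rho_A(N)\le k$ means that the products $u^\alpha f^\beta$ with $|\alpha|+|\beta|<k$ span $\R\{u\}/(u)^N$. This is the nonvanishing of some minor of a matrix whose entries are integer polynomials in the coefficients of $f$. So it suffices to find, for each $N$, one smooth $d$-dimensional germ satisfying \eqref{rho} with a constant depending only on $n$. A linear change of coordinates will turn it into a graph.

Let $k\geq1$, $R\geq1$ and $q=\lceil R^{1/(k+1)}\rceil+1$. Consider the homomorphism
$$\Z^{k+1}\to\Z^k,\qquad(a_0,\dots,a_k)\mapsto(a_{i-1}+qa_i)_{1\le i\le k}.$$
A vector $v\in\Z^k$ with $|v|_\infty\le R$ has an integer preimage with $a_k=0$. It also has a real preimage with $a_0=0$, whose entries have modulus at most $2R/q$. The two differ by a real multiple of the kernel vector $((-q)^k,\dots,-q,1)$. Rounding this multiple, we find an integer preimage with $|a|_\infty\le2R/q+q^k\lesssim R^{k/(k+1)}$.

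Composing such maps for $k=d,\dots,n-1$, we obtain a surjection $\pi\colon\Z^n\to\Z^d$ and an integer $T\lesssim N^{d/n}$ such that every $v$ with $|v|_\infty\le N$ has a preimage $a$ with $|a|_\infty\le T$. Let $\pi_1,\dots,\pi_n\in\Z^d$ be the images of the basis vectors. The formulas $x_i=w^{\pi_i}-1$, for $w\in\R^d$ near $(1,\dots,1)$, parametrize a smooth germ. On it the polynomial $\prod_i(1+x_i)^{a_i+T}$, of degree $\le2nT$, equals $w^{\pi(a)}$ times a unit independent of $a$. These polynomials therefore span all jets of order $<N$, which proves \eqref{rho}.

We turn to the lower bounds. The interior of the projection of $A$ to $\R^d$ accumulates at $0$. By curve selection and \L ojasiewicz' inequality there is $\theta>1$, depending only on $A$, such that for small $r$ this projection contains a ball $B_r$ of radius $r^\theta$ whose center has norm $r$.

Let $S$ be semialgebraic of dimension $d$, with $A\le_s\ol S$. For small $r$, each point $(u,f(u))$ with $u\in B_r$ is within $r^s$ of some component of $S$. Hence there are a component $Z$ and a sequence $r\to0$ for which the set
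$$B_r'=\{u\in B_r\mid\dist((u,f(u)),Z)\le r^s\}$$
has at least a fixed positive fraction of the volume of $B_r$.

Let $P$ be a real polynomial vanishing on $Z$. Then $p(u)=P(u,f(u))$ is $O(r^s)$ on $B_r'$. Suppose that $p\not\equiv0$, and let $\nu\geq1$ be its order at $0$. In a suitable direction its $\nu$-th derivative is bounded away from zero near $0$. By the one-variable sublevel set estimate \cite[Proposition 2.1]{CCW}, each line in that direction meets $B_r'$ in a set of measure $O(r^{s/\nu})$. By Fubini's theorem $r^\theta=O(r^{s/\nu})$ along our sequence, so $\nu\geq s/\theta$.

Thus all real polynomials vanishing on $Z$ lie in $\q_N$, where now $N=\lceil s/\theta\rceil$. Let $k\geq c$ be the codimension of $Z$. By \eqref{hilb} and \eqref{rho},
$$\binom{N-1+d}{d}=\dim\R\{x\}/\q_N\le H_Z(\rho_A(N))\lesssim\deg Z\cdot N^{d(n-k)/n}.$$
So $\deg Z\gtrsim s^{dk/n}$. This gives $\deg_A(s)\gtrsim s^{dc/n}$ and, by Lemma \ref{comp}, $\alg_A(s)\geq\sa_A(s)\gtrsim s^{d/n}$.
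\end{proof}

\end{document}
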